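# Gradient Seeding of Chaos in Long-Range Interacting Heisenberg Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distant perturbation reaches a spin through the tail of the exchange interaction, and local chaos amplifies what arrives. For a classical Heisenberg chain with exchange $J_d\sim d^{-\beta}$ and chaotic growth rate $\mu$, this reasoning has led to the predicted arrival time $\tau(x)\sim(\beta/\mu)\ln x$. We show that spin-rotation symmetry changes this law. The leading seed only rotates the distant spins rigidly, and chaos acts on its gradient. At infinite temperature and for every $\beta>1$, we prove that the far tail of the decorrelator grows exactly as $t^2$ at all times, and that $\liminf\tau(x)/\ln x\ge(\beta+1)/\mu$. For $\beta>2$ we also prove that the full nonlinear decorrelator is given by the echo of the chain in a uniform field gradient of order $x^{-\beta-1}$, in a time window extending past this bound. None of these results assumes that the chain is chaotic. If the echo grows at the rate $\mu$, they give $\tau(x)\sim[(\beta+1)/\mu]\ln x$.

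## I. Introduction

The time at which chaos reaches a distant part of an extended system depends on how large a disturbance is delivered there and on how fast it grows. In the nearest-neighbor classical Heisenberg chain, disturbances pass from site to site and the front is ballistic [1]. An algebraic interaction tail delivers them directly, so the front can advance much faster.

This situation has been studied in several settings. For coupled maps, Torcini and Lepri found an exponentially expanding front whose rate is the Lyapunov exponent divided by the decay exponent [2]. Chen and Zhou found a logarithmic light cone in quantum models with a large local Hilbert space [3]. Most recently, Sabra and Rau treated the Heisenberg chain with a weak tail by superposing nearest-neighbor cones, each seeded in proportion to $J_d$ [4]. This phenomenological approximation describes their simulations of 1024 spins well and predicts $\tau(x)\sim(\beta/\mu)\ln x$. Rigorous classical Lieb–Robinson bounds [5,6] give a causal region of the same form, with $\mu$ replaced by a worst-case constant. The stronger bounds for quantum spins [7,8] use the boundedness of commutators, which has no counterpart for Poisson brackets.

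There are also earlier signs that the leading long-range signal can be ineffective. Long-range couplings can be shielded within collective-spin sectors [9]. Numerically, the commutator tail of the quantum Heisenberg chain follows short-time perturbation theory [10]. Leading tail terms also cancel in the free-particle limit [11]. These works do not address the front of a chaotic classical system.

Our physical picture is that only a seed that changes the angles between spins can be amplified. A distant source produces a nearly uniform field, and an isotropic magnet responds to a uniform field by precessing rigidly. The effective seed is therefore $J_{x+1}-J_x$, which is smaller than $J_x$ by a factor of about $\beta/x$.

In this work we establish this picture for the deterministic dynamics, retaining the interference and repeated seeding omitted in Ref. [4]. The resulting bound replaces $\beta$ by $\beta+1$, and it replaces the Lieb–Robinson constant by the actual growth rate of the chain.

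Section II defines the model and our tools. Section III develops the picture and states the results. Section IV discusses their scope, and Sec. V concludes. The proofs are in Appendices A–D.

## II. Model and Methods

### A. Model

We use the power-law model of Ref. [4] on the infinite chain. Unit vectors $S_y$ obey

$$\dot S_y=S_y\times B_y,\qquad B_y=(K*S)_y=\sum_{y'}K_{y-y'}S_{y'}.\tag{1}$$

Here $K_0=0$, $K_{\pm d}=J_d$, and $J_d=J_0(d-1)^{-\beta}$ for $d\ge2$. We take $\beta>1$ and $J_0\neq0$, with no restriction on $J_1$. Writing $(\nabla\phi)_y=\phi_{y+1}-\phi_y$, we have

$$|\nabla^jK_d|\le C(1+|d|)^{-\beta-j},\qquad j=0,1,2.\tag{2}$$

The initial spins are independent and uniform on the sphere. A second copy $S'$ is prepared by rotating $S_0$ through an angle $\epsilon\in(0,\pi]$ about a uniformly random axis. This adds the magnetization $m=S_0'(0)-S_0(0)$. The decorrelator [1] and the arrival time are

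$$D(x,t)=\tfrac12\langle|S'_x(t)-S_x(t)|^2\rangle,\qquad \tau(x)=\inf\{t:D(x,t)\ge\chi\}.\tag{3}$$

### B. Analytical Methods

The flow $\Phi_t$ of Eq. (1) preserves the infinite-temperature measure. So do the modified dynamics used below, because the field on a spin never depends on that spin. This is Liouville's theorem in finite volume, and it passes to the infinite chain because the couplings are summable. Unbounded static fields are handled by going to a rotating frame at each site.

Infinitesimal perturbations obey

$$\dot z=Az,\qquad (Az)_y=z_y\times B_y+S_y\times(K*z)_y.\tag{4}$$

Let $G(t,s)$ be the propagator on tangent vectors, and let $|G_{xy}|$ be the operator norm of its block from $y$ to $x$. The first term in $A$ does not change $|z_y|$. Iterating the second gives the standard estimate [5,6,12]

$$|G_{xy}(t,s)|\le\big(e^{|t-s||K|}\big)_{xy}\le Ce^{\kappa|t-s|}(1+|x-y|)^{-\beta},\tag{5}$$

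where $|K|$ is the matrix with entries $|K_{x-y}|$. Finite differences between trajectories obey the same estimate.

We define the growth rate from the total separation of the two copies,

$$\mu=\limsup_{t\to\infty}\frac1{2t}\ln\Big\langle\Big(\sum_y|G_{y0}(t,0)|\Big)^2\Big\rangle.\tag{6}$$

This is the annealed Lyapunov exponent of the full chain in the $\ell^1$ norm. Conservation of magnetization and Eq. (5) give $0\le\mu\le\kappa$. If $\mu=0$, we read $1/\mu=\infty$.

## III. Results

### A. Conceptual Picture: Rigid Rotation and Gradient Seeding

Describe a perturbation by local rotation vectors, $z_y=S_y\times\psi_y$, and define

$$(\mathcal L\psi)_y=\sum_{y'}K_{y-y'}\,S_{y'}\times(\psi_{y'}-\psi_y).\tag{7}$$

The Jacobi identity gives

$$(\partial_t-A)(S\times\psi)=S\times(\partial_t-\mathcal L)\psi.\tag{8}$$

Only differences of $\psi$ enter $\mathcal L$, so a uniform rotation never grows.

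There is a dual statement at the source. With $(\psi,u)=\sum_y\psi_y\cdot u_y$, the symmetry of $K$ gives $(\psi,Au)=-(\mathcal L\psi,u)$. Hence

$$\frac d{dt}(\psi,u)=\big((\partial_t-\mathcal L)\psi,u\big)+\big(\psi,(\partial_t-A)u\big).\tag{9}$$

For constant $\psi$, this says that a growing disturbance keeps its total magnetization $m$.

A signal of order $J_x$ thus cannot be amplified before or after it crosses the distance $x$. Amplification at either end costs one derivative of the coupling.

### B. Tail at Fixed Time

**Theorem 1.** *Let $\beta>1$. At every fixed $t$, uniformly in the initial state,*

$$S'_x(t)-S_x(t)=tJ_x\,S_x(t)\times m+o(J_x)\qquad(x\to\infty).$$

*Consequently,*

$$\lim_{x\to\infty}\frac{D(x,t)}{J_x^2}=\frac49(1-\cos\epsilon)\,t^2.\tag{10}$$

For small $\epsilon$, this is the expression $\frac29\epsilon^2t^2$ obtained in Ref. [4] at short times. It is in fact exact at all times, whereas the seeded-cone approximation makes this limit grow exponentially. The proof is in Appendix A.

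### C. Bound on the Arrival Time

Locating the front requires an estimate that remains valid when $t$ grows with $x$.

**Theorem 2.** *Let $\beta>1$ and $\nu>\mu$. There are constants $C,p$ such that, for all $x\ge1$ and $t\ge0$,*

$$\frac{D(x,t)}{\epsilon}\le\langle|G_{x0}(t,0)|\rangle\le C(t+\ln3x)^p\big(x^{-\beta}+x^{-\beta-1}e^{\nu t}\big).\tag{11}$$

*In particular, for every $\epsilon$ and every threshold $\chi>0$,*

$$\liminf_{x\to\infty}\frac{\tau(x)}{\ln x}\ge\frac{\beta+1}{\mu}.\tag{12}$$

The proof is in Appendices B and C.

The rate in Ref. [4], which we call $\mu_0$, is fitted to the nearest-neighbor chain. Suppose their seeded-cone formula holds even as an upper bound,

$$\lim_{\epsilon\to0}\frac{D(x,t)}{\epsilon^2}\le C\sum_d(\delta_{d0}+K_d^2)\exp\Big[2\mu_0t-\frac{2\mu_0(x-d)^2}{v_b^2t}\Big],$$

where $v_b$ is the butterfly velocity. The left side is at least $\langle|G_{x0}|^2\rangle/6$. The square roots of the right side sum over $x$ to at most $C(1+\sqrt t)e^{\mu_0t}$. Minkowski's inequality then gives $\mu\le\mu_0$, and Eq. (12) excludes $\tau\sim(\beta/\mu_0)\ln x$. The formula and the arrival law derived from it therefore cannot both hold asymptotically.

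### D. Shape of the Front

Let $S^g$ start from the same state as $S$ and evolve with an additional field $gy\,\hat z$ at each site $y$. Define the gradient echo

$$E(g,t)=\tfrac12\langle|S^g_0(t)-S_0(t)|^2\rangle.\tag{13}$$

It involves no source and no distance.

**Theorem 3.** *Let $\beta>2$ and $\gamma<(\beta+5/4)/\mu$. As $x\to\infty$, uniformly in $\epsilon$ and in $0\le t\le\gamma\ln x$,*

$$D(x,t)=\int_0^1E\big(g_x\sqrt{1-c^2},\,t\big)\,dc+o(1),\qquad g_x=2\sin\frac\epsilon2\,|J_{x+1}-J_x|.\tag{14}$$

The proof is in Appendix D. Equation (14) has no adjustable parameter and does not require $D\ll1$. Distance and perturbation size enter only through $g_x\simeq\epsilon\beta|J_0|x^{-\beta-1}$. Doubling the distance is thus equivalent to dividing a small $\epsilon$ by about $2^{\beta+1}$.

An upper bound on $\tau$ needs some input on chaos. We say that the echo has rate $\lambda>0$ if there is $\chi_0>0$ with the following property. Whenever $g\to0$ and $t/\ln(1/g)\to a$, one has $E\to0$ for $a<1/\lambda$ and $\liminf E\ge\chi_0$ for $a>1/\lambda$.

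**Corollary.** *Let $\beta>2$, and suppose the echo has rate $\lambda>\mu(\beta+1)/(\beta+5/4)$, as it does if $\lambda=\mu$. Then, for $0<\chi<\chi_0$,*

$$\tau(x)\sim\frac{\beta+1}{\lambda}\ln x.\tag{15}$$

*Proof.* We have $\ln(1/g_x)\sim(\beta+1)\ln x$, and Theorem 3 applies with some $\gamma>(\beta+1)/\lambda$. If $t/\ln x$ tends to a value below $(\beta+1)/\lambda$, dominated convergence in Eq. (14) gives $D\to0$. For a value slightly above it, Fatou's lemma gives $\liminf D\ge\chi_0$. ∎

## IV. Discussion

The results confirm that seeding and amplification is the right framework, but they identify a different seed. For $\beta=3$, the rate of exponential expansion of the front is at most $\mu/4$, compared with the predicted $\mu/3$.

This need not conflict with the simulations of Ref. [4]. With their value $\mu_0\approx0.478$, the extra term $\mu_0^{-1}\ln x$ changes by only $2.9$ between $x=100$ and $400$. Their formula gives arrival times above $50$ in that range. On a ring, the gradient of $J_d+J_{N-d}$ also vanishes at $d=N/2$, which may contribute to the deviations they report there. We have not tested these comparisons numerically.

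The results have three limitations. First, Eq. (15) is conditional, since we do not prove that the chain is chaotic or that the echo has a rate. The numerical agreement of typical and averaged exponents in Ref. [1] makes $\lambda\approx\mu$ plausible. Second, we do not prove that $\mu$ approaches its nearest-neighbor value as $J_0\to0$. Third, for $1<\beta\le2$ we obtain Theorems 1 and 2 but not the front profile.

The proof of Theorem 2 applies to any even isotropic exchange obeying Eq. (2). For anisotropic exchange, Eq. (8) fails, and we expect the exponent $\beta$ to return. For exponential tails the gradient is proportional to the coupling, so we expect the symmetry to delay the front without changing its velocity.

## V. Conclusion

In an isotropic spin chain, the leading signal carried by a power-law tail is a rigid rotation. We have proved that decorrelation therefore cannot arrive before $[(\beta+1)/\mu]\ln x$ at leading order. For $\beta>2$, the decorrelator up to and beyond this time is determined by the response of the chain to a uniform field gradient.

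## Appendix A: Tail at Fixed Time

Here $z=S'-S$ is the finite difference, which obeys

$$\dot z_y=z_y\times B_y+S'_y\times(K*z)_y.$$

For $s\le t$, Eq. (5) gives $|z_y(s)|\le C(1+|y|)^{-\beta}$. Exchange torques cancel in pairs, so $\sum_yz_y=m$.

For $y\ge2$ define the bounded quantity $v_y=z_y/K_y-s\,S_y\times m$. We split $(K*z)_x$ at $y=x/2$. For $y<x/2$, the ratio $K_{x-y}/K_x$ is bounded and tends to $1$ at fixed $y$. For $y\ge x/2$, the ratio $K_y/K_x$ is bounded and tends to $1$ at fixed $y-x$. Dominated convergence gives

$$\frac{(K*z)_x}{K_x}=m+s\,B_x\times m+\sum_{y\ge x/2}K_{x-y}v_y+o(1),$$

uniformly in $s$ and in the initial state.

Insert this in the equation for $v_x$ and use $S'_x=S_x+o(1)$. The terms $S_x\times m$ cancel, and the terms proportional to $s$ cancel by the Jacobi identity. What remains is

$$\dot v_x=v_x\times B_x+S_x\times\sum_{y\ge x/2}K_{x-y}v_y+o(1).$$

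Let $\bar v(s)=\limsup_x\sup|v_x(s)|$, where the supremum is over initial states. Since $v_x(0)=0$, Fatou's lemma gives $\bar v(s)\le\|K\|_1\int_0^s\bar v$. Hence $\bar v=0$, which is the first claim.

Resampling $S_0(0)$ changes $S_x(t)$ by $O(x^{-\beta})$ and leaves a uniform vector independent of $m$. Thus $\langle|S_x(t)\times m|^2\rangle\to\frac23\langle|m|^2\rangle$. With $\langle|m|^2\rangle=\frac43(1-\cos\epsilon)$, this gives Eq. (10). ∎

## Appendix B: Response to Smooth Fields

Fix $\nu>\mu$ and a horizon $T\ge\ln3x$. From now on all times lie in $[0,T]$. We write $a\lesssim b$ for $a\le CT^pb$, where $C$ and $p$ are nonrandom and independent of $x$ and $T$.

### 1. Local Amplification Factors

Define

$$W_y=\sup_{s\le t}e^{-\nu(t-s)}\sum_{y'}\big(|G_{yy'}(t,s)|+|G_{y'y}(t,s)|\big)\ge1.$$

We claim that

$$\langle W_y^2\rangle\lesssim1.\tag{B1}$$

At fixed $s$ and $t$, Eq. (6), stationarity and translation invariance bound the mean square of each column sum by $Ce^{2\nu(t-s)}$.

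Row sums have the same distribution. Indeed, Eqs. (8) and (9) show that $G$ preserves the symplectic form $\sum_yS_y\cdot(z_y\times z'_y)$, so $|G_{yy'}(t,s)|=|G_{y'y}(s,t)|$. The measure-preserving symmetry $S(t)\mapsto-S(-t)$ then converts backward propagation into forward propagation.

Finally, Eq. (5) bounds $|G(t,s)|$ entrywise by $e^{|K|}\,|G(\lfloor t\rfloor,\lfloor s\rfloor)|\,e^{|K|}$. Minkowski's inequality and a sum over the $O(T^2)$ pairs of integer times give Eq. (B1).

### 2. Approximate Rotations

**Lemma 1.** *For any bounded field $\phi$ and time $s_0$, there is $\psi(s)$ on $[0,T]$ with $\psi(s_0)=\phi$ and*

$$\|\psi\|_\infty\le e\|\phi\|_\infty,\qquad\|\psi\|_1\le e\|\phi\|_1,\qquad\|(\partial_s-\mathcal L)\psi\|_\infty\lesssim\|\nabla\phi\|_\infty.$$

*Proof.* Let $\mathcal L'$ be the operator (7) with kernel $K'_d=K_d\mathbf 1_{|d|>\rho}$. Its norm on $\ell^1$ and on $\ell^\infty$ is at most $C\rho^{1-\beta}$. Moreover,

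$$(\nabla\mathcal L'\psi)_y=\sum_{y'}(\nabla K')_{y-y'}S_{y'}\times(\psi_{y'}-\psi_y)-\sum_{y'}K'_{y+1-y'}S_{y'}\times(\nabla\psi)_y.$$

By Eq. (2), $\sum_d(|d||\nabla K'_d|+|K'_d|)\le C\rho^{1-\beta}$, including the jumps at the cutoff. Hence $\|\nabla\mathcal L'\psi\|_\infty\le C\rho^{1-\beta}\|\nabla\psi\|_\infty$.

Choose $\rho\lesssim1$ with $CT\rho^{1-\beta}\le1$, and solve $\dot\psi=\mathcal L'\psi$. Each of $\|\psi\|_\infty$, $\|\psi\|_1$ and $\|\nabla\psi\|_\infty$ grows by at most a factor $e$. The residual $(\mathcal L'-\mathcal L)\psi$ is bounded by $\rho\|K\|_1\|\nabla\psi\|_\infty$. ∎

Apply Duhamel's formula to Eq. (8) with this $\psi$ and $s_0=s$. This gives

$$\big|[G(t,s)(S(s)\times\phi)]_y\big|\lesssim\|\phi\|_\infty+W_y\,e^{\nu(t-s)}\|\nabla\phi\|_\infty.\tag{B2}$$

## Appendix C: Bound on the Arrival Time

To prove Eq. (11) at a given time $t$, take $T=t+\ln3x$. If $x$ is below any fixed bound of the form $CT^p$, the estimate on $G_{x0}$ follows from Eq. (B1). We may therefore assume that $x$ is large enough for terms with a coefficient $x^{1-\beta}$ to be absorbed.

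### 1. Removing the Long Jumps

We separate short and long bonds as in Refs. [7,8], but only in the linearized equation. The underlying trajectory stays exact.

Let $R=x/(C_1T)$ with $C_1=e\|K\|_1+\beta+1$. Set $K^>_d=K_d\,\vartheta(|d|/R)$, where $\vartheta$ rises smoothly from $0$ on $[0,\frac12]$ to $1$ on $[1,\infty)$. For $j\le2$,

$$\|\nabla^jK^>\|_\infty\lesssim x^{-\beta-j},\qquad\|\nabla^jK^>\|_1\lesssim x^{1-\beta-j}.$$

Let $z$ solve Eq. (4) starting from a unit tangent vector at the origin. Let $u$ have the same initial value and solve

$$\dot u=Au-S\times h,\qquad h=K^>*u.$$

This equation contains only jumps shorter than $R$. The iteration leading to Eq. (5) gives

$$\sum_{|y|\ge x}|u_y|\le\sum_{n\ge x/R}\frac{(\|K\|_1T)^n}{n!}\le e^{e\|K\|_1T-x/R}\le x^{-\beta-1}.\tag{C1}$$

### 2. Field Produced by the Source

Put $U=\sup_se^{-\nu s}\|u(s)\|_1$ and $H(s)=\sup_{s'\le s}\|h(s')\|_\infty$. Both are finite. Integrate Eq. (9) over $[0,s]$, using Lemma 1 with $s_0=s$:

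$$|(\phi,u(s))|\lesssim\|\phi\|_\infty+\|\nabla\phi\|_\infty Ue^{\nu s}+\|\phi\|_1H(s).$$

First take $\phi$ to be a translate of $K^>$ times a unit vector. The last term is $\lesssim x^{1-\beta}H(s)$ and can be absorbed. Then take translates of $\nabla K^>$. The two choices give

$$H(s)\lesssim x^{-\beta}+x^{-\beta-1}Ue^{\nu s},\qquad\|\nabla h(s)\|_\infty\lesssim x^{-\beta-1}+x^{-\beta-2}Ue^{\nu s}.$$

Now $z(s)-u(s)=\int_0^sG(s,s')(S\times h)(s')\,ds'$. Equation (B2) therefore yields, at every site,

$$|z_y(s)-u_y(s)|\lesssim x^{-\beta}+x^{-\beta-1}e^{\nu s}\Big(U+W_y+\frac{W_yU}{x}\Big).\tag{C2}$$

### 3. Closing the Estimate

Let $\bar W$ be the average of $W_y$ over $|y|<x$, so that $\langle\bar W^2\rangle\lesssim1$. Sum Eq. (C2) over these sites, and use Eq. (C1) and $\|z(s)\|_1\le W_0e^{\nu s}$. This gives

$$U\lesssim W_0+x^{-\beta}(U+\bar W)+x^{-\beta-1}\bar WU.$$

Hence there is a threshold $\Lambda=x^{\beta+1}/(CT^p)$ such that $U\lesssim W_0+\bar W$ whenever $\bar W\le\Lambda$. On that event, Eqs. (C1) and (C2) give

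$$|G_{x0}(t,0)|\lesssim x^{-\beta}+x^{-\beta-1}e^{\nu t}\,W_x(W_0+\bar W).$$

On the complementary event,

$$|G_{x0}(t,0)|\le e^{\nu t}W_0\le e^{\nu t}W_0\bar W/\Lambda.$$

Each term contains at most two amplification factors. The Cauchy–Schwarz inequality and Eq. (B1) thus prove the second inequality of Eq. (11), with no independence assumption.

For the first inequality, rotate $S_0$ continuously through angles from $0$ to $\epsilon$. Every intermediate state has the infinite-temperature distribution, so

$$D(x,t)\le\langle|S'_x(t)-S_x(t)|\rangle\le\epsilon\langle|G_{x0}(t,0)|\rangle.$$

Finally, the right side of Eq. (11) tends to zero uniformly for $t\le a\ln x$ when $a\nu<\beta+1$. Letting $\nu\downarrow\mu$ gives Eq. (12). ∎

## Appendix D: Reduction to a Uniform Gradient

Let $\beta>2$, so that $\sum_d|dK_d|<\infty$. Choose $\nu>\mu$ with $\nu\gamma<\beta+5/4$, and take $T=(1+\gamma)\ln3x$. The symbol $\lesssim$ now hides powers of $\ln x$. For $t\le\gamma\ln x$, the quantity

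$$\eta=x^{-\beta}+x^{-\beta-5/4}e^{\nu t}$$

is bounded by a negative power of $x$.

Set $r=\lfloor\sqrt x\rfloor$. Write $M=\sum_{|y|\le r}S_y(0)$, and let $S_{\rm out}$ denote the remaining initial spins. We show that $S_x(t)$ depends on the inner spins essentially only through $M$, and that shifting $M$ acts as a field gradient.

### 1. Stability Under Weak Fields

Call a random field $f_y(s)$ *weak* if it obeys the following bounds:

- (i) $|f_y|\le q_y$ for $|y|\le x/2$, with nonrandom $q_y$ and $\sum_yq_y\lesssim x^{-1/4}$.
- (ii) $|f_y|\lesssim x^{-\beta-1}|y|$ for $|y|>x/2$.
- (iii) $|\nabla f_y|\lesssim x^{-\beta-5/4}(1+|y-x|)^{1/4}$ for $|y-x|\le x/2$.

If $|f_y|\le C$ everywhere, we allow these bounds to fail at each $s$ with a probability smaller than every power of $1/x$.

**Lemma 2.** *Let $\dot Z_y=Z_y\times[(K*Z)_y+f_y]$ with $f$ weak. Suppose that at each $s$ the law of $Z(s)$ has density $\lesssim1$ with respect to the infinite-temperature measure. Then*

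$$\langle|Z_x(t)-\Phi_t(Z(0))_x|\rangle\lesssim\eta.$$

*The same holds if the laws and the average are all restricted to one fixed event.*

*Proof.* Let $G$ be the propagator of Eq. (1) over the time $t-s$, started from $Z(s)$. By rotation symmetry,

$$\frac d{ds}\Phi_{t-s}(Z(s))_x=\Phi_{t-s}(Z(s))_x\times f_x+\sum_yG_{xy}\,[Z_y\times(f_y-f_x)].$$

By Eq. (5), the sum converges absolutely and the exceptional events are negligible. The first term is $\lesssim x^{-\beta}$.

Put $n=|y-x|$. Theorem 2 and the density bound give $\langle|G_{xy}|\rangle\lesssim\Gamma_n=n^{-\beta}+n^{-\beta-1}e^{\nu t}$, up to powers of $\ln 3n$ that do not affect the sums. There are three regions:

- Sites with $1\le n\le x/2$ contribute $\lesssim x^{-\beta-5/4}\sum_{n\le x/2}n^{5/4}\Gamma_n$.
- Sites with $|y|\le x/2$ contribute $\lesssim x^{-1/4}\Gamma_x$.
- The other sites contribute $\lesssim x^{-\beta-1}\sum_{n>x/2}n\Gamma_n\lesssim x^{1-2\beta}+x^{-2\beta}e^{\nu t}$.

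Each contribution is $\lesssim\eta$. Integration over $s$ completes the proof. ∎

### 2. Dependence on the Magnetization

**Lemma 3.** *Let $0<\sigma\lesssim x^{-1/4}$. There is a function $F$, depending on $x$ and $t$, with $|F|\le1$ and*

$$\Big\langle\sup_{|a|\le\sigma}|S_x(t)-F(S_{\rm out},M+a)|\Big\rangle\lesssim\eta.$$

*Proof.* For $\zeta\in\mathbb R^3$, define an auxiliary dynamics $Z^\zeta$ starting from $S(0)$. Delete every bond longer than $\ell=r/\ln^2x$ that has an end in $[-2r,2r]$. At each site with $|y|>4r$, add the field $K_yV$, where

$$V=\zeta+\sum_{|y'|\le2r}Z_{y'}.$$

This dynamics preserves the infinite-temperature measure.

*The error field is weak for $|\zeta|\le2\sigma$.* Hoeffding's inequality [13], applied to each component, shows that independent uniform spins satisfy $|\sum_yc_yZ_y|\le\|c\|_2\ln x$ except with probability $6e^{-(\ln x)^2/6}$. We use it at the $O(x)$ sites with $|y|\le2x$.

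For $|y|\le4r$, the deleted bonds give $|f_y|\lesssim r^{1/2-\beta}$. For $|y|>4r$,

$$f_y=K_y\zeta+\sum_{|y'|\le2r}(K_y-K_{y-y'})Z_{y'}.$$

At the chosen sites, the sum is $\lesssim r^{3/2}|y|^{-\beta-1}$ and its gradient is $\lesssim r^{3/2}|y|^{-\beta-2}$. This gives (iii). It also gives (i), because $r^{3/2-\beta}+\sigma\lesssim x^{-1/4}$. The deterministic bound $Cr^2|y|^{-\beta-1}$ on the sum gives (ii) and $|f_y|\le C$. By Lemma 2,

$$\langle|Z^\zeta_x(t)-S_x(t)|\rangle\lesssim\eta.\tag{D1}$$

*The auxiliary spin depends essentially only on $S_{\rm out}$ and $M+\zeta$.* Compare two runs for which these data agree, now with arbitrary $\zeta$. Denote their differences by $\delta$, and put

$$e_k=|\delta V|+\sup_{|y|>r+k\ell}|\delta Z_y|.$$

All $e_k$ vanish initially. Only bonds of length at most $\ell$ crossing the boundary of $[-2r,2r]$ contribute to $\dot V$, and their total strength is bounded. Hence $e_0\le CT$, and

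$$e_k(s)\le C\int_0^se_{k-1}\qquad(1\le k\le r/\ell).$$

With $k=\lfloor\ln^2x\rfloor$ we obtain $|\delta Z_x(t)|\le(CT)^{k+1}/k!$, which is smaller than every power of $1/x$. Up to this error, $Z^\zeta_x(t)=\tilde F(S_{\rm out},M+\zeta)$, where $\tilde F$ is defined by the run whose inner spins all start along $\hat z$.

Let $F$ be the average of $\tilde F$ over a ball of radius $\sigma$ in its second argument. For $|a|\le\sigma$, the ball centered at $M+a$ fills one eighth of the ball of radius $2\sigma$ centered at $M$. The supremum in the lemma is thus at most eight times the average of $|S_x(t)-\tilde F(S_{\rm out},M+\zeta)|$ over $|\zeta|\le2\sigma$. Equation (D1) completes the proof. ∎

### 3. Producing the Gradient by Block Rotations

Fix a nonrandom vector $m$ with $|m|\le2$. Let $S^b$ evolve from $S(0)$ in the additional field $b_y=(y-x)(\nabla K)_x\,m$. We show that, for a suitable $\sigma$ and uniformly in $m$,

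$$\langle|S^b_x(t)-F(S_{\rm out},M+m)|\rangle=o(1).\tag{D2}$$

*Construction.* Let $M_1,M_2$ be the magnetizations of $S^b$ on the blocks $I_1=[-r,-1]$ and $I_2=[1,r]$. Internal torques cancel, so $|\dot M_i|\le C$.

Partition $\mathbb R^6$ into unit cubes. Call a cube good if its center $(a_1,a_2)$ satisfies

$$|a_i|\le\sqrt r\ln x,\qquad|a_1\times a_2|\ge r/\ln x.$$

By the central limit theorem, $(M_1(0),M_2(0))$ lies in a good cube with probability $1-o(1)$. We restrict to this event.

For a good cube, $|a_i|\ge\sqrt r/\ln^2x$, and the angle between $a_1$ and $a_2$ has sine at least $(\ln x)^{-3}$. We can therefore write $m=m_1+m_2$ with $m_i\perp a_i$ and $|m_i|\lesssim1$. The vectors $\omega_i=a_i\times m_i/|a_i|^2$ then satisfy

$$|\omega_i|\lesssim r^{-1/2},\qquad\omega_1\times a_1+\omega_2\times a_2=m.$$

Let $Q_i$ be the rotation with rotation vector $\omega_i$, determined once by the initial cube. Define $Z(s)$ by applying $Q_i$ to block $I_i$ of $S^b(s)$. Since $|M_i(s)-a_i|\lesssim1$, the difference $\Delta=Z-S^b$ obeys

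$$|\Delta_y|\lesssim r^{-1/2},\qquad\Big|\sum_y\Delta_y-m\Big|\lesssim r^{-1/2}.\tag{D3}$$

*Density of $Z(s)$.* On each cube, the map $S(0)\mapsto Z(s)$ is the restriction of a measure-preserving map. Its image has block magnetizations within a distance $\lesssim1$ of the center of the cube. The number of images containing any given configuration is therefore $\lesssim1$, and so is the density.

*The error field is weak.* The path $Z$ solves the equation of Lemma 2 with

$$f_y=\begin{cases}Q_ib_y+\sum_{y'\notin I_i}K_{y-y'}(Q_iS^b_{y'}-Z_{y'}),&y\in I_i,\\[2pt] b_y-(K*\Delta)_y,&\text{otherwise.}\end{cases}$$

Only bonds leaving a block contribute to the exchange terms, each by $\lesssim r^{-1/2}|K_{y-y'}|$. Their total is $\lesssim r^{-1/2}$. Also $\sum_{|y|\le x/2}|b_y|\le Cx^{1-\beta}$. This proves (i).

For $|y|\ge x/2$, write

$$f_y=(b_y-K_ym)-K_y\Big(\sum_{y'}\Delta_{y'}-m\Big)-\sum_{y'}(K_{y-y'}-K_y)\Delta_{y'}.$$

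By Eq. (D3), the last two terms are $\lesssim x^{-\beta-1/4}$, with gradients $\lesssim x^{-\beta-5/4}$. The first term obeys (ii). For $|y-x|\le x/2$ its gradient is at most $Cx^{-\beta-2}|y-x|$. This proves (ii) and (iii).

Since $Z_x=S^b_x$, Lemma 2 shows that $S^b_x(t)$ and $\Phi_t(Z(0))_x$ differ by $\lesssim\eta$ in mean. Choose $\sigma$ to be the second bound in Eq. (D3). The state $Z(0)$ has outer spins $S_{\rm out}$, inner magnetization within $\sigma$ of $M+m$, and density $\lesssim1$. Lemma 3 applied to $Z(0)$ then gives Eq. (D2).

### 4. Averaging Over the Perturbation

For fixed $m$, Eq. (D2), Lemma 3, and translation and rotation invariance give

$$\tfrac12\big\langle|F(S_{\rm out},M+m)-F(S_{\rm out},M)|^2\big\rangle=E\big(|J_{x+1}-J_x||m|,t\big)+o(1).\tag{D4}$$

Lemma 3 also applies to $S'$. Up to $o(1)$, the decorrelator is therefore the left side of Eq. (D4) with the random vector $m=S'_0(0)-S_0(0)$. It remains to remove the correlation between $m$ and $M$.

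The vector $M'=M-S_0(0)$ is a sum of $r$ independent pairs of spins. Each pair has density $1/(8\pi|w|)$ on $|w|<2$. This density is radial and nonincreasing, a property preserved by convolution. The total variation distance between the laws of $M'$ and $M'+a$ is consequently

$$\Pr\big(|M'\cdot\hat a|\le|a|/2\big).$$

By the central limit theorem, this tends to zero uniformly for $|a|\le2$. Conditioning on $S_0(0)$ and $S'_0(0)$ thus changes the law of $(S_{\rm out},M)$ by $o(1)$, and we may average Eq. (D4) over $m$.

Finally, $|m|=2\sin(\epsilon/2)\sqrt{1-c^2}$, where $c$ is the absolute cosine of the angle between $S_0(0)$ and the rotation axis. Since $c$ is uniform on $[0,1]$, Eq. (14) follows. ∎
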